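\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\mpl}{m_{Pl}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sxt}{\mathbf{16}}
\newcommand{\sxb}{\overline{\mathbf{16}}}
\newcommand{\ten}{\mathbf{10}}

\title{Three neutrino families from M Theory SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neutrino mass in $SO(10)$ models from $M$ Theory on a $G_2$-manifold has so far been obtained
numerically, for one family, in vacua that break R-parity. We derive the tree-level light mass
matrix in these vacua for any number of families, and show that a second neutrino mass of the
observed size requires a cancellation at the level of $10^{-4}$ or better. We then construct a
three-family model that avoids this obstruction. It has an explicit
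$\mathbb Z_2\times\mathbb Z_{24}$ symmetry, free of mixed gauge anomalies, whose first factor is
assumed to survive moduli stabilisation. The symmetry protects the TeV spectrum to all orders in
the $U(1)_X$ breaking VEV. The model accommodates all charged fermion masses, the CKM matrix, both
neutrino mass splittings and the full lepton mixing matrix, with couplings given in closed form.
It implies one relation, $\tan\beta\simeq0.64\,m_c/m_s$.
\end{abstract}

\noindent\textsc{Keywords:} $M$ Theory, $SO(10)$, Neutrino masses and mixing, Discrete symmetries

\tableofcontents

%================================================================%
\section{Introduction and Motivation}

Oscillation experiments have measured two neutrino mass splittings and three mixing angles,
several of them with percent accuracy \cite{JUNO,Capozzi}. A theory of neutrino mass must
therefore give mass to at least two families. In $SO(10)$ Grand Unified Theories (GUTs) the
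natural candidate is the seesaw mechanism \cite{seesaw}, and one would like to know whether it
still works under the restrictions that a string or $M$ Theory origin imposes.

Acharya, Bo\.zek, Crispim Rom\~ao, King and Pongkitivanichkul proposed a supersymmetric $SO(10)$
framework based on $M$ Theory on $G_2$-manifolds \cite{A15}. A discrete symmetry with Wilson line
phases \cite{Witten} decouples light colour triplets from matter, in the manner of Dvali
\cite{Dvali}, and a split pair $\sxt_X+\sxb_X$ restores gauge coupling unification. In \cite{A16}
the same authors broke the remaining $U(1)_X$ with the Kolda-Martin mechanism \cite{KM}, which in
their vacua also breaks R-parity. A scan of the $11\times11$ neutral fermion mass matrix then gave
an acceptable mass for one neutrino. That work left open the extension to three families, an
analytic form for the light masses, discrete charges for three realistic families, and the
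stability of the vacuum.

This paper addresses these four questions and has two main results. The first is an obstruction.
In the vacua of \cite{A16}, gaugino exchange gives mass to only one neutrino, so at tree level the
second mass must come from the seesaw. We prove an inequality, Eq.~\eqref{eq:bound}, which shows
that a seesaw of this size amplifies the TeV masses induced by the moduli into bilinear R-parity
violation (RPV) more than four orders of magnitude above the allowed level, unless there is a
cancellation. Adding further $\sxt+\sxb$ pairs does not help.

The second result is a complete three-family model. Its charges are in Table~\ref{tab:charges},
its vacuum in Eq.~\eqref{eq:vev}, and its neutrino couplings in Eq.~\eqref{eq:solution}. It needs
one assumption beyond those of \cite{A16}, which the obstruction motivates: the moduli leave a
$\mathbb Z_2$ matter parity unbroken. Like \cite{A15,A16}, we work in the four-dimensional
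effective theory and do not construct a compact $G_2$-manifold.

Several related works should be mentioned. Acharya, Kane, Kumar, Lu and Zheng argued that RPV is
disfavoured in top-down $SU(5)$ and minimal $SO(10)$ models, because the induced $LH_u$ term is
too large \cite{AKKLZ}. Our inequality points the same way, but it ties that term to the size of
the seesaw, and it also applies to the later models of \cite{A16}, where the directly induced term
is acceptable. The closest three-family study is by Gonzalez, Kane and Nguyen \cite{GKN}. They
use a different, local $E_8$ construction, compute Dirac couplings from fitted moduli, keep the
right-handed sneutrino VEVs small with Fayet-Iliopoulos terms, and neglect neutrino-neutralino
mixing. We use no such terms and account for that mixing, but our couplings are inputs. Matter
parity with a spinor-induced seesaw is standard in four-dimensional $SO(10)$ \cite{BPW}. So is
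splitting Yukawa couplings by mixing with heavy spinors, which has led to other predictions for
$\tan\beta$ \cite{BB,BN}. To our knowledge the inequality, the charge assignment and the relation
\eqref{eq:tanb} are new.

The paper is arranged as follows. Section~\ref{sec:model} states the rules of the framework and
defines the model, and section~\ref{sec:vacuum} finds its vacuum. Section~\ref{sec:matrix} reduces
the neutral fermion mass matrix and proves the obstruction. Section~\ref{sec:results} gives the
three-family solution, and section~\ref{sec:conclusion} concludes.

%================================================================%
\section{A three-family SO(10) model from $M$ Theory on $G_2$-manifolds}\label{sec:model}

Wilson lines break $SO(10)$ to the Standard Model (SM) group times $U(1)_X$. The charge $X$ is
$-1$ for $Q,u^c,e^c$, it is $3$ for $d^c,L$, and it is $-5$ for $N$. In the $\ten$, the fields
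$H_u,D$ have $X=2$ and $H_d,\ov D$ have $X=-2$. We take $\mpl=2.4\times10^{18}$~GeV and
$v_{EW}=174$~GeV, and adopt the following rules from \cite{A15,A16}.
\begin{enumerate}
\item Each multiplet has an overall discrete charge $q_0$ and its own Wilson line phases. The
charges of its components are
\begin{align}
q(Q,u^c,e^c,d^c,L,N)&=q_0+(\gamma,\,-\gamma-\delta,\,3\gamma+\delta,\,-\gamma+\delta,\,
-3\gamma,\,3\gamma-\delta),\label{eq:w16}\\
q(H_u,H_d,D,\ov D)&=q_0+(\alpha,\,-\alpha,\,-\alpha',\,\alpha').
\end{align}
For a $\sxb$ the Wilson line part changes sign.
\item Invariant operators can appear in the superpotential, with coefficients at most of order one
in Planck units. These come from membrane instantons and may be hierarchical.
\item Other gauge invariant operators are regenerated by the moduli through the Giudice-Masiero
mechanism \cite{GM}, with a suppression $\lambda\sim10^{-15}$. In particular, forbidden masses
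return at the TeV scale. This does not happen for operators forbidden by a subgroup that the
moduli leave unbroken.
\item The surviving components of an $SO(10)$ Yukawa coupling share one coefficient, and kinetic
terms are $SO(10)$ symmetric.
\end{enumerate}

\subsection{The discrete charges}

The model contains three families $\sxt_i$, one $\ten$, the pair $\sxt_X+\sxb_X$, and two pairs
$\sxt'+\sxb'$ and $\sxt''+\sxb''$ with GUT scale masses. The symmetry is
$\mathbb Z_2\times\mathbb Z_{24}$, with the charges in Table~\ref{tab:charges}. The moduli break
$\mathbb Z_{24}$ completely and preserve the parity $P$ that generates $\mathbb Z_2$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $P$ & $q_0$ & $(\gamma,\delta)$ & $q(Q,u^c,e^c,d^c,L,N)$ mod 24 & $r=q+X$ mod 6\\ \hline
$\sxt_i$ & $-$ & $-1$ & $(0,0)$ & $(-1,-1,-1,-1,-1,-1)$ & $(4,4,4,2,2,0)$\\
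$\sxt_X$ & $+$ & $10$ & $(-1,2)$ & $(9,9,9,13,13,5)$ & $(2,2,2,4,4,0)$\\
$\sxb_X$ & $+$ & $-8$ & $(-2,3)$ & $(-6,-7,-5,-13,-14,1)$ & $(1,0,2,2,1,0)$\\
$\sxt'$ & $-$ & $5$ & $(1,5)$ & $(6,-1,13,9,2,3)$ & $(5,4,0,0,5,4)$\\
$\sxt''$ & $-$ & $2$ & $(1,5)$ & $(3,-4,10,6,-1,0)$ & $(2,1,3,3,2,1)$\\ \hline
 & $P$ & $q_0$ & $(\alpha,\alpha')$ & $q(H_u,H_d,D,\ov D)$ mod 24 & $r=q+X$ mod 6\\ \hline
$\ten$ & $+$ & $2$ & $(0,1)$ & $(2,2,1,3)$ & $(4,0,3,1)$\\ \hline
\end{tabular}
\caption{Discrete charges. The row for $\sxb_X$ refers to the conjugate components. The
multiplets $\sxb'$ and $\sxb''$ are $P$-odd, with charges opposite to those of $\sxt'$ and
$\sxt''$.}
\label{tab:charges}
\end{table}

The Wilson line phases do not contribute to mixed gauge anomalies, because they are eigenvalues of
an $SO(10)$ generator $T$ and ${\rm tr}\,T\{T^a,T^b\}=0$ in every representation. The anomaly of
$\mathbb Z_{24}$ with any two gauge currents is then proportional to
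\beq
2\sum_{\sxt,\,\sxb}q_0+q_0(\ten)=2(-3+10-8)+2=0 .
\eeq
The parity $P$ has no such anomaly either, since each spinor has four zero modes in an instanton.

Define $S=N_X\ov N_X$, which has $q=6$. Its first invariant power is $S^4$. The family Yukawa
couplings to $H_u$ and $H_d$ are allowed, and so is the Majorana operator $N_iN_j\ov N_X^2$. The
term $N_i\ov N_X$ is $P$-odd and is never generated.

\subsection{The vector-like family and proton decay}

We will find $\langle N_X\rangle=\langle\ov N_X\rangle=v_X\sim10^{16}$~GeV. It is therefore not
enough to forbid a dangerous operator: its products with powers of $N_X$ and $\ov N_X$ matter too.
For instance, the $\mathbb Z_{16}$ charges of \cite{A15} give $q(S)=-6$ and $q(H_uH_d)=8$. The
flat direction is then lifted by $S^8$, while $H_uH_dS^4$ is allowed and gives
$\mu\sim10^{10}$~GeV for coefficients of order one.

All orders can be checked at once with the charge
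\beq
r=q+X \pmod 6 ,
\eeq
which vanishes for both $N_X$ and $\ov N_X$. If $\mathcal O\,N_X^k\ov N_X^l$ is invariant under
$U(1)_X$ and $\mathbb Z_{24}$, then $r(\mathcal O)=0$. Hence an operator with $r\ne0$ is absent to
all orders in $v_X$, also after heavy fields are integrated out, and can only arise through
rule~3.

The $P$-even mass terms of the charged fields in $\ten$, $\sxt_X$ and $\sxb_X$ have
\beq
\begin{array}{c|cccccc}
\mathcal O& H_uH_d & H_uL_X & \ov L_XH_d & \ov L_XL_X & \ov e^c_Xe^c_X & \ov Q_XQ_X\\
r & 4&2&1&5&4&3\\ \hline
\mathcal O& D\ov D & Dd^c_X & \ov d^c_X\ov D & \ov u^c_Xu^c_X & \ov d^c_Xd^c_X & \\
r & 4&1&3&2&0&
\end{array}
\eeq
Only $\ov d^c_Xd^c_X$ survives, and it has $q=0$, so this pair can be given a GUT scale mass. The
other states are at the TeV scale. This is the charged spectrum required for unification in
\cite{A15,A16}: that of the MSSM plus one complete vector-like family.

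The dimension five proton decay operators $QQQL$ and $u^cu^cd^ce^c$ both have $r=2$. The triplet
couplings $DQQ$, $Du^ce^c$, $Dd^cN$, $\ov DQL$ and $\ov Du^cd^c$ all have odd $r$. To include the
remaining light states, give baryon number $B=\pm2/3$ to $u^c_X,\ov u^c_X$, and $B=\pm1/3$ to all
other triplets and antitriplets. The $P$-even cubic operators of light fields that violate $B$
are
\beq
\begin{array}{c|ccccc}
\mathcal O& QQD & Q_XQ_XD & u^cd^c\ov D & \ov Q_X\ov Q_X\ov D & u^c_XQ_XH_u\\
r&5&1&1&3&2\\ \hline
\mathcal O& u^c_XQ_X\ov L_X & u^c_Xe^c_XD & \ov u^c_X\ov Q_XH_d & \ov u^c_X\ov Q_XL_X &
\ov u^c_X\ov e^c_X\ov D\\
r&5&1&1&5&3
\end{array}
\eeq
None is allowed. Renormalisable baryon number violation thus carries the factor $\lambda$, as in
\cite{A15}.

The new states are not stable. The doublets $L_X,\ov L_X$ mix with the Higgs doublets through
masses of order $\lambda v_X$. The operators
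\beq
N_XS^2\,\{Q_Xd^cL,\ u^c_Xd^cd^c,\ e^c_XLL\}
\eeq
have $q=24$ and give decay couplings $(v_X/\mpl)^5\gtrsim10^{-13}$. These exceed the couplings
$\lambda$ through which $D$ and $\ov D$ decay.

The use of a non-cyclic group has a simple reason. Suppose a cyclic group allowed
$(N_i\ov N_X)^2$ and $\ov d^c_Xd^c_X$, while its unbroken subgroup $H$ forbade $N_i\ov N_X$. The
charge of this last operator has order two, so $H$ would have odd index. A Giudice-Masiero mass for
$Q_X$ requires $\ov Q_XQ_X$ to be $H$-invariant, so its charge $a$ would have odd order $n$.
Eq.~\eqref{eq:w16} gives $q(N)+q(d^c)=2q(Q)$ in each multiplet, so $q(S)=2a$, also of order $n$.
Then $\ov Q_XQ_XS^{(n-1)/2}$ would be invariant. In a Kolda-Martin vacuum
$(S/\mpl^2)^{n-1}\sim m_{3/2}/\mpl$, and the symmetry would permit a $Q_X$ mass of order
$\sqrt{m_{3/2}\mpl}$.

\subsection{Effective light families}\label{sec:families}

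It was suggested in \cite{A16} that mixing with heavy spinors could remove Yukawa unification.
Here the last column of Table~\ref{tab:charges} shows that just one component of $\sxt'$, namely
$u^{c\prime}$, and one of $\sxt''$, namely $L''$, can mix with the families. Both have $q=-1$, so
\begin{align}
W\supset{}&\tfrac12h_{ij}\sxt_i\sxt_j\ten+f'_i\,Q_iu^{c\prime}H_u
+f''_i\,(e^c_iH_d+N_iH_u)L''\nonumber\\
&+M'\,\sxb'\sxt'+p'_i\,\ov u^{c\prime}u^c_i+M''\,\sxb''\sxt''+p''_i\,\ov L''L_i .
\end{align}
The light $u^c$ fields span the kernel of the row $(p',M')$ in $\mathbb C^4$. Let $E'$ be a
$4\times3$ isometry onto this kernel, and define $E''$ in the same way for $L$. The light Yukawa
matrices are
\beq\label{eq:yuk}
Y_d=h,\qquad Y_u=(h\,|\,f')\,E',\qquad Y_e=Y_\nu=(h\,|\,f'')\,E'',
\eeq
where $(h\,|\,f)$ is $h$ with the column $f$ appended.

We can say exactly which matrices have this form. Write $\sigma_1\ge\sigma_2\ge\sigma_3$ for
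singular values. For invertible $h$,
\beq\label{eq:criterion}
Y=(h\,|\,f)\,E\ \text{ for some $f$ and some isometry $E$}
\quad\Longleftrightarrow\quad\sigma_2(h^{-1}Y)=1 .
\eeq
To prove this, put $T=h^{-1}Y$. If $Y$ has the stated form, the last row of $E$ vanishes on a
two-dimensional subspace, and $T$ preserves lengths there. The max-min formula for $\sigma_2$ then
gives $\sigma_2\ge1$, and the min-max formula gives $\sigma_2\le1$.

Conversely, let $\sigma_2(T)=1$ and let $x_k$ be the right singular vectors. Choose $\phi$ with
$\sigma_1^2\cos^2\phi+\sigma_3^2\sin^2\phi=1$. Then $T$ preserves lengths on the plane $\Pi$
spanned by $x_2$ and $x_1\cos\phi+x_3\sin\phi$. Take unit vectors $n\perp\Pi$ and
$\hat n\perp T\Pi$, and set
\beq\label{eq:construct}
Ex=(Tx,0)\ \ (x\in\Pi),\quad En=\tfrac1{\sqrt2}(\hat n,1),\quad f=\sqrt2\,Yn-h\hat n,\quad
(p,M)\propto(-\hat n^\dagger,1).
\eeq
This $E$ is an isometry onto the kernel of $(p,M)$, and $(h\,|\,f)E=Y$ both on $\Pi$ and on $n$,
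which proves \eqref{eq:criterion}. Since $M\neq0$, the other components of the pair are heavy.
Since $|f|\le\sqrt2\|Y\|+\|h\|$, where $\|\cdot\|$ is the operator norm, no large coupling is
needed.

%================================================================%
\section{$U(1)_X$ Breaking with soft terms}\label{sec:vacuum}

The leading superpotential for the singlets is
\beq\label{eq:Wsing}
W=\mu_XS-\frac{c_4}{4\mpl^5}S^4+\frac{c_{ij}}{2\mpl}N_iN_j\ov N_X^2 ,
\eeq
with $\mu_X$ of order TeV. In the classification of \cite{A16} this is the case $(n,k)=(4,0)$,
which was discarded there because of its large RPV. We do not assume F-flatness, and we keep the
soft terms
\beq
V_{soft}=m_{N_X}^2|N_X|^2+m_{\ov N_X}^2|\ov N_X|^2
-\Big(bS+\frac{Ac_4}{4\mpl^5}S^4+{\rm h.c.}\Big).
\eeq
Take $\mu_X,c_4,b,A$ positive, and let $m^2$ be the mean of the two soft masses squared. Because
of $P$, the potential is stationary in $N_i$ at $N_i=0$. On the D-flat direction write
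$S=|S|e^{i\varphi}$ and $\rho=c_4|S|^3/\mpl^5$. Then
\beq
V=2|S|\Big[\rho^2+\mu_X^2+m^2-b\cos\varphi-2\mu_X\rho\cos3\varphi
-\tfrac14A\rho\cos4\varphi\Big].
\eeq
For every $|S|>0$ the unique minimum in the phase is $\varphi=0$. With $K=A+8\mu_X$ and
$\Delta=\mu_X^2+m^2-b$, we have there
\beq
V=2|S|\big(\rho^2-\tfrac14K\rho+\Delta\big),\qquad
\frac{dV}{d|S|}=2\big(7\rho^2-K\rho+\Delta\big).
\eeq
If $K^2>28\Delta$, the larger root is a non-degenerate minimum,
\beq\label{eq:vev}
\rho_0=\frac{K+\sqrt{K^2-28\Delta}}{14},\qquad
v_X=\Big(\frac{\rho_0\,\mpl^5}{c_4}\Big)^{1/6}.
\eeq
If $K^2>64\Delta$, the potential takes negative values, so this minimum lies below the origin and
is the lowest point of the flat direction. Minima supported by $A$-terms are familiar from MSSM
flat directions \cite{DRT}. The F-terms vanish only if $\rho_0=\mu_X$, a relation among parameters
that we do not need.

The direction transverse to D-flatness has a mass of order $g_Xv_X$, so unequal soft masses shift
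the VEVs only by a fraction of order $m_{3/2}^2/v_X^2$. Since the minimum is non-degenerate, it
also persists under small phases in the parameters and under the regenerated terms $\lambda S^2$
and $\lambda S^3$, which are of relative size $v_X^2/\mpl^2$ or less.

It remains to check the $N_i$ directions. Their Majorana mass matrix is
\beq\label{eq:MR}
M_R=c\,v_X^2/\mpl .
\eeq
We take the soft term for the last operator in \eqref{eq:Wsing} to be $A_N$ times that operator.
At quadratic order,
\beq
V=|M_RN|^2+N^\dagger m_N^2N+{\rm Re}\big(B_NN^TM_RN\big),\qquad B_N=A_N+2(\mu_X-\rho_0),
\eeq
where $m_N^2$ includes the D-term. For $|N|=1$ and $x=|M_RN|$ this is at least
$x^2-|B_N|x-\|m_N^2\|$. The point $N_i=0$ is therefore stable if
\beq\label{eq:stable}
\sigma_3(M_R)>|B_N|+\|m_N^2\|^{1/2},
\eeq
which we verify in section~\ref{sec:neutrinos}. As in \cite{A16}, we assume that the remaining soft
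terms give the usual electroweak vacuum.

As a reference point take $\mu_X=1$~TeV, $A=15$~TeV, $m=4$~TeV, $b=11$~TeV$^2$ and $c_4=1$. Then
$K=23$~TeV and $\Delta=6$~TeV$^2$, so $K^2>64\Delta$, and
\beq\label{eq:ref}
\rho_0=3\ {\rm TeV},\qquad v_X=7.9\times10^{15}\ {\rm GeV},\qquad
v_X^2/\mpl=2.6\times10^{13}\ {\rm GeV}.
\eeq

%================================================================%
\section{Neutrino-neutralino mass matrix}\label{sec:matrix}

In this section we drop $P$ and consider the F- and D-flat vacua of \cite{A16}, in order to see
why they do not extend to three families. We allow any number of multiplets $\sxt$ and $\sxb$, and
any gauge invariant superpotential for their SM singlets $\Phi=(N_I,\ov N_J)$. This covers every
Kolda-Martin case $(n,k)$. We work at tree level and at second order in the electroweak VEVs, and
neglect Dirac masses of order $\langle\ov\nu_X\rangle v_X/\mpl$. Field names denote VEVs where no
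confusion can arise.

D-flatness gives $|N|=|\ov N|\equiv v_X$. Let $\mathcal M=\partial^2W/\partial\Phi^2$ and
$t=(N,-\ov N)$. Gauge invariance and F-flatness imply $\mathcal Mt=0$. We assume there is no other
zero mode, so that no singlet fermion is massless. The $U(1)_X$ gaugino and the singlet fermions
then have the invertible mass matrix
\beq
\mathcal S=\begin{pmatrix}M_X&\zeta t^\dagger\\ \zeta t^*&\mathcal M\end{pmatrix},
\qquad \zeta=-5\sqrt2\,g'',
\eeq
where $g''$ is the gauge coupling that multiplies $X$.

Before electroweak breaking, the light neutrinos are the hypercharge $-1/2$ states in the kernel
of the doublet mass matrix. Let $a$ be a unit vector in this kernel, and $a_\alpha$ its components
along the lepton-like doublets. From the couplings $Y_{\alpha I}H_uL_\alpha N_I$, including those
regenerated by the moduli, define
\beq
y_I=\sum_\alpha a_\alpha Y_{\alpha I},\qquad \kappa=\sum_Iy_IN_I=t^Ty ,
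\eeq
where $y$ has no components along the $\ov N_J$. Thus $\kappa$ is the bilinear RPV parameter in
the direction $a$.

After electroweak breaking this neutrino mixes with the bino and wino through $-g'\omega/\sqrt2$
and $g\omega/\sqrt2$, where $\omega$ is the overlap of $a$ with the doublet VEVs. It mixes with the
$U(1)_X$ gaugino through an entry $j$ with $|j|\le\frac35|\zeta|v_{EW}$, and with the singlets
through $v_uy$.

To integrate out $\mathcal S$, define $w$ as the unique solution of
\beq\label{eq:w}
\mathcal Mw=y-\frac{\kappa}{2v_X^2}\,t^*,\qquad t^\dagger w=0 .
\eeq
It exists because $t^T$ annihilates the right-hand side. One checks directly that
$\mathcal S(\chi,\psi)^T=(j,v_uy)^T$ is solved by
\beq
\chi=\frac{v_u\kappa}{2\zeta v_X^2},\qquad \psi=v_uw+\frac{j-M_X\chi}{2\zeta v_X^2}\,t .
\eeq
The contribution of $\mathcal S$ to the mass is $-(j\chi+v_uy^T\psi)$. The light mass matrix is
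therefore given, as a quadratic form in $a$, by
\beq\label{eq:light}
-a^Tm_\nu a=\Big(\frac{g'^2}{2M_{\tilde B}}+\frac{g^2}{2M_{\tilde W}}\Big)\omega^2
+v_u^2\,y^Tw+\big(2j\chi-M_X\chi^2\big).
\eeq
For one family this is the light eigenvalue of the $11\times11$ matrix. The first term is the
known rank one RPV mass \cite{HS,BGNN}, and the second is the seesaw. The last term is at most
about $\frac35v_{EW}^2|\kappa|/v_X^2$ in size.

\subsection{The seesaw against R-parity violation}

By rule~3, each mass in $W\supset\mu_{IJ}N_I\ov N_J$ receives a TeV contribution from the moduli.
The response of the RPV parameter to these masses, at fixed $a$, is
\beq
G_{IJ}=\frac{\partial\kappa}{\partial\mu_{IJ}},\qquad |G|^2=\sum_{I,J}|G_{IJ}|^2 .
\eeq
The blocks $\mathcal M_{NN}$ and $\mathcal M_{\ov N\,\ov N}$ break $U(1)_X$. Without a
$\mathbf{126}$, which is not available in $M$ Theory, they arise only from quartic and higher
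operators. Rule~2 then gives
\beq
\|\mathcal M_{NN}\|,\ \|\mathcal M_{\ov N\,\ov N}\|\le C\,v_X^2/\mpl
\eeq
with $C$ at most of order one. We put no restriction on the Dirac block $\mathcal M_{N\ov N}$. We
now show that the seesaw term obeys
\beq\label{eq:bound}
\boxed{\ |y^Tw|\ \le\ \frac{C}{\mpl}\,|G|^2+\frac{|\kappa|}{2v_X^2}\,|G|\ }
\eeq

First we compute $G$. Under $\delta W=\delta\mu_{IJ}N_I\ov N_J$ the vacuum moves by $\delta\Phi$,
with $\mathcal M\delta\Phi=-\nabla\delta W$. D-flatness and a choice of gauge give
$t^\dagger\delta\Phi=0$. By \eqref{eq:w},
\beq
\delta\kappa=y^T\delta\Phi=w^T\mathcal M\delta\Phi=-w^T\nabla\delta W .
\eeq
Splitting $w=(w_+,w_-)$ into its $N$ and $\ov N$ parts, we get $G=-(w_+\ov N^T+Nw_-^T)$. The
condition $t^\dagger w=0$ says that $N^\dagger w_+=\ov N^\dagger w_-\equiv\xi$, and hence
\beq
|G|^2=v_X^2|w|^2+2|\xi|^2 .
\eeq
The Cauchy-Schwarz inequality gives $|\xi|\le v_X|w_\pm|$. Therefore
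\beq\label{eq:wG}
|w|\le|G|/v_X,\qquad|\xi|\le|G|/2 .
\eeq
Next let $\tilde w=(w_+,-w_-)$. Since $y$ has no $\ov N$ components, $y^Tw=y^T\tilde w$. Using
\eqref{eq:w} again,
\beq
y^Tw=w^T\mathcal M\tilde w+\frac{\kappa}{2v_X^2}t^\dagger\tilde w
=w_+^T\mathcal M_{NN}w_+-w_-^T\mathcal M_{\ov N\,\ov N}w_-+\frac{\kappa\,\xi}{v_X^2}.
\eeq
The Dirac block has cancelled, and inserting \eqref{eq:wG} proves \eqref{eq:bound}.

The bound is sharp. Take one family with the superpotential \eqref{eq:Wsing} in its F-flat vacuum,
and add $\delta\mu\,N\ov N_X$. Then $\delta N=-\delta\mu\,\mpl/(cv_X)$, so
$|G|=|y|\mpl/(|c|v_X)$. The seesaw gives $|y^Tw|=|y|^2\mpl/(|c|v_X^2)$, which is equality with
$C=|c|$ and $\kappa=0$.

Now take three families. The first term of \eqref{eq:light} has rank one, so the second largest
neutrino mass cannot exceed the operator norm of the other terms. For a complex symmetric matrix
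this norm is attained by the quadratic form on some unit vector $a$. The viable points of
\cite{A16} have $|\kappa|\lesssim1$~GeV and $v_X\ge10^{9.5}$~GeV. In this range, for that vector
$a$,
\beq
\sigma_2(m_\nu)\lesssim\big(0.0126\,C|G|^2+0.0015\,|G|+0.002\big)\ {\rm meV}.
\eeq
The data require $\sigma_2(m_\nu)\ge\sqrt{\Delta m^2_{21}}=8.6$~meV in either mass ordering
\cite{Capozzi}. For $C\le1$ this forces
\beq
|G|>25 ,
\eeq
and the limit scales as $C^{-1/2}$ for larger $C$. A change of $40$~MeV in the masses $\mu_{IJ}$
can then move $\kappa$ by $1$~GeV. These masses are of order TeV or larger, so keeping
$|\kappa|\lesssim1$~GeV takes a cancellation at the level of $4\times10^{-5}$.

With one family this problem is invisible, since the first term of \eqref{eq:light} can supply the
only mass. With three, one must accept the tuning, generate the second mass radiatively, or
suppress the relevant $\mu_{IJ}$. The parity $P$ does the last of these.

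%================================================================%
\section{Three-family Results}\label{sec:results}

We return to the model of Table~\ref{tab:charges}. Masses and mixings below are running parameters
at the scale where the heavy spinors are removed. We write $M_u,M_d,M_e$ for the diagonal mass
matrices, $V$ for the CKM matrix, and $\tan\beta=v_u/v_d$.

\subsection{Quarks and charged leptons}

A unitary rotation of the $\sxt_i$ makes $h=M_d/v_d$. The up-type masses and $V$ are reproduced
precisely when $Y_u=V^TM_u/v_u$, up to phases and a rotation of $u^c$. By \eqref{eq:criterion},
this is possible if and only if
\beq\label{eq:tanb}
\boxed{\ \tan\beta=\sigma_2\big(M_d^{-1}V^TM_u\big)\ }
\eeq
The couplings $f'$ and $p'$ then follow from \eqref{eq:construct}.

For the matrix in \eqref{eq:tanb}, $\sigma_1^2$ is dominated by the top column. The product
$\sigma_1^2\sigma_2^2$ is dominated by the $2\times2$ minors of the charm and top columns, and the
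corresponding minors of $V$ have the moduli of $V_{ub},V_{us},V_{ud}$. Taking the ratio,
\beq
\tan\beta\simeq\frac{m_c}{m_s}
\left[\frac{|V_{ub}|^2+|V_{us}|^2m_s^2/m_b^2+|V_{ud}|^2m_d^2/m_b^2}
{|V_{td}|^2+|V_{ts}|^2m_d^2/m_s^2+|V_{tb}|^2m_d^2/m_b^2}\right]^{1/2}
\simeq0.64\,\frac{m_c}{m_s}.
\eeq
Here we used $|V_{us}|=0.225$, $|V_{ub}|=0.0037$, $|V_{td}|=0.0086$, $|V_{ts}|=0.041$,
$m_s/m_b=0.0188$ and $m_d/m_s=0.050$, which follow from the values at $M_Z$ in \cite{AHS}. The
bracket is insensitive to running, since the top Yukawa coupling rescales all six terms alike. The
ratio $m_c/m_s$ is $11.6$ at $M_Z$, which would give $\tan\beta\simeq7.5$. The top Yukawa coupling
raises this ratio moderately at high scales. We have not computed that running or the threshold
corrections.

For the charged leptons we need $Y_e=RM_e/v_d$, where the unitary matrix $R$ is unobservable. The
condition is $\sigma_2(M_d^{-1}RM_e)=1$. One permutation matrix $R$ gives the singular values
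$m_\mu/m_d$, $m_\tau/m_s$, $m_e/m_b$, of which two exceed one. Another gives $m_\tau/m_d$,
$m_e/m_s$, $m_\mu/m_b$, of which two are below one. Since $U(3)$ is connected, a solution exists.

If $m_e<m_d$ and $m_s<m_\mu<m_b<m_\tau$, an explicit solution is the rotation of the second and
third families by the angle
\beq
\sin^2\theta=\frac{(m_\mu^2-m_s^2)(m_\tau^2-m_b^2)}{(m_\tau^2-m_\mu^2)(m_b^2-m_s^2)} .
\eeq
Indeed, the $2\times2$ block $T$ of $M_d^{-1}RM_e$ then obeys
${\rm tr}\,T^\dagger T=1+|\det T|^2$, so the three singular values are $m_\mu m_\tau/(m_sm_b)$,
$1$ and $m_e/m_d$. The MSSM ratios $m_\mu/m_s\simeq4.3$ and $m_\tau/m_b\simeq1.3$ at the GUT scale
\cite{AHS} give $\theta\simeq0.05$.

\subsection{Neutrino masses and mixing}\label{sec:neutrinos}

By \eqref{eq:yuk} we have $Y_\nu=Y_e$. Absorbing $R$ into $e^c$ and $N$, the Dirac neutrino mass
matrix in the charged lepton basis is
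\beq
m_D=\tan\beta\ {\rm diag}(m_e,m_\mu,m_\tau).
\eeq
Only $P$-even scalars have VEVs. The $15\times15$ neutral fermion mass matrix therefore splits
exactly, whether or not the F-terms vanish. A $9\times9$ block contains the three gauginos, the two
higgsinos and the four neutral fermions of $\sxt_X+\sxb_X$. The other block acts on $(\nu_i,N_i)$
and is
\beq
\begin{pmatrix}0&m_D\\ m_D&M_R\end{pmatrix},\qquad\text{so that}\qquad
m_\nu=-m_DM_R^{-1}m_D .
\eeq
The singlets in the two heavy pairs have $r\ne0$. Up to effects of order $\lambda$, they neither
couple to $LH_u$ nor mix with the $N_i$.

Let $m_1,m_2,m_3$ be any non-zero masses, and let $U$ be any lepton mixing matrix, including its
Dirac and Majorana phases. All entries $c_{ij}$ are allowed by the symmetry, and $v_X$ in
\eqref{eq:vev} does not depend on them. Inverting the seesaw in the usual way \cite{AFS}, we obtain
$m_\nu=U^*{\rm diag}(m_k)U^\dagger$ by choosing
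\beq\label{eq:solution}
\boxed{\ c_{\ell\ell'}=-\frac{\mpl\tan^2\beta}{v_X^2}\,m_\ell\,m_{\ell'}
\sum_{k=1}^3\frac{U_{\ell k}U_{\ell' k}}{m_k}\ }\qquad \ell,\ell'=e,\mu,\tau .
\eeq
For this to be a solution within the framework, the couplings must obey rule~2, the vacuum must be
stable, and the light states must be doublets. From $M_R=-m_Dm_\nu^{-1}m_D$ we have, for every
$U$,
\beq\label{eq:checks}
\|c\|\le\frac{\mpl}{v_X^2}\frac{(m_\tau\tan\beta)^2}{m_{\min}},\qquad
\sigma_3(M_R)\ge\frac{(m_e\tan\beta)^2}{m_{\max}},\qquad
\|m_DM_R^{-1}\|\le\frac{m_{\max}}{m_e\tan\beta}.
\eeq
For illustration take $m_\tau\tan\beta=10$~GeV, so that
$m_D={\rm diag}(0.0028,\,0.59,\,10)$~GeV, and take $m_{\max}\simeq50$~meV.

The first bound gives $\|c\|\le1$ for $m_{\min}\ge4$~meV at the reference point \eqref{eq:ref}.
Lowering $c_4$ until $v_X=2\times10^{16}$~GeV extends this to $m_{\min}\ge0.6$~meV. The second
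gives $\sigma_3(M_R)\ge150$~TeV, so \eqref{eq:stable} holds for soft terms up to tens of TeV. The
third limits the singlet amplitude in the light states to $2\times10^{-8}$, and the relative error
of the seesaw expansion is of the order of its square. These statements hold for both mass
orderings and all mixing angles and phases.

As an example, take the current best fit for normal ordering \cite{Capozzi},
\begin{gather}
\Delta m^2_{21}=7.465\times10^{-5}\ {\rm eV}^2,\qquad
\Delta m^2_{31}=2.509\times10^{-3}\ {\rm eV}^2,\qquad \delta_{CP}=1.186\,\pi,\nonumber\\
\sin^2\theta_{12}=0.3047,\qquad\sin^2\theta_{13}=0.02218,\qquad\sin^2\theta_{23}=0.4908,
\end{gather}
and choose $m_1=2$~meV. Then $(m_2,m_3)=(8.9,\,50.1)$~meV and
$|U_{\tau k}|^2\simeq(0.21,\,0.29,\,0.50)$. Applying the triangle inequality to the sum in
\eqref{eq:solution} gives a sharper bound than \eqref{eq:checks},
\beq
\|M_R\|\le\sum_{\ell,k}\frac{(m_D)_{\ell\ell}^2\,|U_{\ell k}|^2}{m_k}
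\simeq1.5\times10^{13}\ {\rm GeV}.
\eeq
At the reference point, all six oscillation parameters are thus reproduced with $\|c\|\le0.6$, for
any Majorana phases.

%================================================================%
\section{Conclusions and Discussion}\label{sec:conclusion}

We have extended neutrino mass generation in $M$ Theory $SO(10)$ from one family to three. In the
R-parity violating vacua of \cite{A16}, the light mass matrix is \eqref{eq:light}, and its seesaw
part obeys the sharp bound \eqref{eq:bound}. For any Kolda-Martin operator and any number of
vector-like spinors, a second neutrino mass of the observed size at tree level requires a fine
cancellation in the bilinear RPV term.

The $\mathbb Z_2\times\mathbb Z_{24}$ model avoids this. It keeps the TeV vector-like family and
the decoupled triplets of \cite{A15} to all orders in $v_X$. It breaks $U(1)_X$ near the GUT scale
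in a vacuum that is locally stable over an open range of soft parameters. It also gives an explicit
example of the effective light families proposed in \cite{A16}. All fermion masses and mixings can
be reproduced, subject to the single relation \eqref{eq:tanb}.

The scope of these results is limited in several ways. The neutrino parameters are accommodated
and not predicted, and the hierarchies in $h$ and $c$ are attributed to instanton actions that we
have not computed. The relation for $\tan\beta$ and the equality $Y_\nu=Y_e$ depend on rule~4 and
hold at tree level at the matching scale. The obstruction does not exclude a radiative origin for
the solar mass. With $P$ unbroken the lightest superpartner is stable and the new coloured states
are long-lived, and we have not studied their cosmology. The main open problem is to find a compact
$G_2$-manifold with these charges whose moduli preserve $P$.

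%================================================================%
\end{document}
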